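\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[in]{fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\CDi}{\mathsf{CD}}
\DeclareMathOperator{\Nov}{\mathsf{Nov}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}

\title{Identities of Novikov algebras via principal symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko, Ismailov and Umirbaev proved that, in characteristic zero, any nontrivial identity forces a Novikov algebra to be right associator nilpotent. We deduce this in a few lines from the formula that recovers the principal symbol of a differential operator from iterated commutators. The proof shows that a multilinear identity of degree $n$ annihilates all $(n-1)$-fold associators, which is the best possible bound, and it also works in characteristic $p\ge n$. Right nilpotence of the commutator ideal and Lie-solvability follow directly, with explicit bounds. We also give a condensed proof of the finite basis theorem of the same authors.
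\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be an algebra over a field $\kk$, with the product $x\circ y$ and the associator $(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$. One says that $N$ is a \emph{Novikov algebra} if it satisfies
\begin{gather}
(x,y,z)=(y,x,z),\label{eq:ls}\\
(x\circ y)\circ z=(x\circ z)\circ y.\label{eq:rc}
\end{gather}
These algebras go back to Gelfand and Dorfman \cite{GD} and to Balinskii and Novikov \cite{BN}. An identity of $N$ is \emph{nontrivial} if it is a nonzero element of the free Novikov algebra. The purpose of this paper is to give a short proof of the theorem of Dotsenko, Ismailov and Umirbaev \cite{DIU} on the consequences of such an identity.

\subsection{Nilpotence and solvability}
Nilpotence theorems for Novikov algebras with a nil identity were obtained by Filippov \cite{Fil} and by Dzhumadildaev and Tulenbaev \cite{DT}. Shestakov and Zhang \cite{SZ} showed that solvability and right nilpotence coincide for Novikov algebras. Tulenbaev, Umirbaev and Zhelyabin \cite{TUZ} characterized Lie-solvability, outside characteristic $2$, by right nilpotence of the commutator ideal. Later developments are described in \cite{Pan}.

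The theorem of \cite{DIU} makes no assumption on the shape of the identity. Put
\[
(N,N,N)^R_1=(N,N,N),\qquad (N,N,N)^R_{m+1}=((N,N,N)^R_m,N,N),
\]
and call $N$ \emph{right associator nilpotent} if one of these spaces is zero. According to \cite[Th.~4]{DIU}, in characteristic zero every Novikov algebra with a nontrivial identity has this property. We prove the following more precise statement (Theorem~\ref{th:main}): \emph{a nontrivial multilinear identity of degree $n\ge2$ implies $(N,N,N)^R_{n-1}=0$, provided that $(n-1)!\ne0$ in $\kk$.} The index $n-1$ cannot be lowered. We then show that the Lie algebra of $N$ is solvable of derived length at most $2+\lceil\log_2(n-1)\rceil$. Unlike \cite{DIU}, we do not need the theorem of Shestakov and Zhang for this step.

\subsection{Novikov algebras and differential operators}
A commutative associative algebra with a derivation becomes a Novikov algebra under the product $x\circ y=xy'$ \cite{GD}, and Dzhumadildaev and L\"ofwall \cite{DL} realized free Novikov algebras inside differential polynomials in this way. A multilinear Novikov identity of degree $n$ is thus a differential operator of total order $n-1$ in $n$ arguments. Right multiplication by $t$ is multiplication by the function $t'$. Commuting a differential operator with a function lowers its order by one, so after $n-1$ commutators we have an identity of order zero in the original arguments. That identity is an iterated associator.

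The relation between commutators and the order of an operator is classical, and underlies Grothendieck's treatment of differential operators \cite[\S16.8]{EGA}. Symbols of Novikov operations are used, for other purposes, in \cite{DMS}. The closest earlier argument is the original one \cite[Th.~3]{DIU}, which is the only other proof we know; its version for differential algebras was recently adapted to perm algebras in \cite{MS}. The commutator $h(yt',z)-h(y,z)t'$ already occurs there, but, except in the last step for each argument, only inside expressions skew-symmetrized in $y$ and $z$. This leads to explicit binomial sums, to a positivity argument excluding cancellation of their top terms, and to an induction on the number of arguments. Our observation is that the commutator alone suffices, and that all three complications then disappear.

\subsection{Finite basis of identities}
It is also proved in \cite[Th.~5]{DIU} that multilinear Novikov identities are finitely based over every field. This result is independent of the nilpotence theorem. We include a condensed proof, for which we claim no new method: the monomial order and the use of Higman's lemma are those of \cite{DIU}, and we only replace a chain of substitutions by a single one.

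\subsection{Structure of the paper}
Section~\ref{sec:rec} fixes the notation. Section~\ref{sec:diff} contains the commutator formula and its application to differential identities. In Section~\ref{sec:nov}, we prove the main theorem and its corollaries, and then the finite basis theorem. The main theorem uses one earlier result, the theorem of \cite{DL}, on which \cite{DIU} also relies. To keep the paper self-contained, we prove that result in the appendix.

\section{Recollections}\label{sec:rec}

The field $\kk$ is arbitrary unless a restriction is stated.

\subsection{Differential polynomials and free Novikov algebras}
Fix a countably infinite set of variables $X$. Let $A$ be the polynomial ring in the symbols $x^{(s)}$, for $x\in X$ and $s\ge0$, with the derivation $(x^{(s)})'=x^{(s+1)}$. The monomial $x_1^{(s_1)}\cdots x_n^{(s_n)}$ has \emph{degree} $n$ and \emph{order} $s_1+\cdots+s_n$. The order of a nonzero polynomial is the largest order of its monomials. We write $P$ for the ideal of $A$ generated by all $x^{(s)}$ with $s\ge1$. Its power $P^k$ is spanned by the monomials with at least $k$ differentiated factors, and is stable under the derivation.

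Let $F$ be the free Novikov algebra on $X$. The product $x\circ y=xy'$ on $A$ gives a homomorphism $\imath\colon F\to A$ that fixes $X$.

\begin{proposition}[{\cite[Th.~7.8]{DL}}]\label{prop:DL}
The map $\imath$ is an isomorphism of $F$ onto the span of the monomials whose order is one less than their degree.
\end{proposition}

Outside the appendix, we regard $F$ as a subspace of $A$. For $x,y,z\in A$, we have
\begin{equation}\label{eq:assoc}
(x,y,z)=xy'z'-x(yz')'=-xyz''.
\end{equation}

\subsection{Operads and their ideals}
We need only the vocabulary of operads. The elements of $F$ and of $A$ that are multilinear in $a_1,\ldots,a_n\in X$ form the components $\Nov(n)\subset\CDi(n)$ of the operads of Novikov algebras and of commutative differential algebras. For $\alpha\in\mathbb N^n$, where $0\in\mathbb N$, we put
\[
a^{(\alpha)}=a_1^{(\alpha_1)}\cdots a_n^{(\alpha_n)},\qquad |\alpha|=\alpha_1+\cdots+\alpha_n,\qquad \alpha!=\alpha_1!\cdots\alpha_n!.
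\]
The monomials $a^{(\alpha)}$ form a basis of $\CDi(n)$, and those with $|\alpha|=n-1$ form a basis of $\Nov(n)$. We rename arguments freely.

An \emph{ideal} of an operad is a family of subspaces that is stable under permutations of arguments and under composition, on either side, with arbitrary operations. The multilinear identities of any algebra form an ideal. A family of subspaces of $\CDi$ stable under permutations and under compositions with \emph{Novikov} operations is an \emph{infinitesimal $\Nov$-bimodule}. The ideals of $\Nov$ are the bimodules of this kind that lie in $\Nov$.

\section{Identities of differential algebras}\label{sec:diff}

\subsection{The commutator formula}
Fix arguments $a_1,\ldots,a_n$, and let $B\subset A$ be the ring of differential polynomials in the remaining variables. For $c\in B$ and $1\le i\le n$, define
\[
\Delta_{i,c}\,g=g(a_1,\ldots,a_ic,\ldots,a_n)-g(a_1,\ldots,a_n)\,c ,
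\]
where any further variables of $g$ are left unchanged.

\begin{lemma}\label{lem:symbol}
Let $f=\sum_{|\beta|\le d}\lambda_\beta a^{(\beta)}\in\CDi(n)$, and let $|\alpha|=d$. If the list $i_1,\ldots,i_d$ contains each index $i$ exactly $\alpha_i$ times, then for all $c_1,\ldots,c_d\in B$ we have
\[
\Delta_{i_1,c_1}\cdots\Delta_{i_d,c_d}\,f=\alpha!\,\lambda_\alpha\; a_1\cdots a_n\,c_1'\cdots c_d'.
\]
\end{lemma}

\begin{proof}
Let $M_e$ be the $B$-span of the monomials $a^{(\beta)}$ with $|\beta|\le e$, so that $M_{-1}=0$. The \emph{symbol map} $a^{(\beta)}\mapsto\xi^\beta$ identifies $M_e/M_{e-1}$ with the space of forms of degree $e$ in $B[\xi_1,\ldots,\xi_n]$. The operator $\Delta_{i,c}$ is $B$-linear, and the Leibniz rule gives
\[
(a_ic)^{(s)}-a_i^{(s)}c=s\,a_i^{(s-1)}c'+(\text{terms with lower derivatives of }a_i).
\]
Hence $\Delta_{i,c}$ maps $M_e$ to $M_{e-1}$ and acts on symbols as $c'\,\partial/\partial\xi_i$. The composite in question therefore induces the map $c_1'\cdots c_d'\,\partial^\alpha$ from $M_d/M_{d-1}$ to $M_0=B\,a_1\cdots a_n$. For $|\beta|=|\alpha|$, the derivative $\partial^\alpha\xi^\beta$ equals $\alpha!$ if $\beta=\alpha$ and vanishes otherwise.
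\end{proof}

\subsection{Products of derivatives}
As a first illustration, we recover \cite[Th.~1]{DIU} with an explicit number of factors. This statement is not used later.

\begin{theorem}\label{th:diff}
Suppose that $f\in\CDi(n)$ is nonzero of order $d$, and that $d!\ne0$ in $\kk$. Then $a_1'\cdots a_{n+d}'$ lies in the ideal of $\CDi$ generated by $f$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:symbol} to a monomial $a^{(\alpha)}$ of order $d$ occurring in $f$, with $c_j=a_{n+j}$. It shows that the ideal contains $a_1\cdots a_na_{n+1}'\cdots a_{n+d}'$. Now replace $a_i$ by $a_i'$ for $i\le n$.
\end{proof}

\section{Identities of Novikov algebras}\label{sec:nov}

\subsection{Right associator nilpotence}
To stay within Novikov operations, we only have to choose the elements $c_j$ differently.

\begin{theorem}\label{th:bimod}
Suppose that $f\in\CDi(n)$ is nonzero of order $d$, and that $d!\ne0$ in $\kk$. Then
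\[
a_1\cdots a_n\,t_1''\cdots t_d'',
\]
where $t_1,\ldots,t_d$ are new variables, lies in the infinitesimal $\Nov$-bimodule generated by $f$.
\end{theorem}

\begin{proof}
For a new variable $t$, the element
\[
\Delta_{i,t'}\,g=g(a_1,\ldots,a_i\circ t,\ldots,a_n)-g(a_1,\ldots,a_n)\circ t
\]
belongs to the bimodule whenever $g$ does. Apply Lemma~\ref{lem:symbol} to a monomial $a^{(\alpha)}$ of order $d$ occurring in $f$, with $c_j=t_j'$. The coefficient $\alpha!\,\lambda_\alpha$ is nonzero because $\alpha!$ divides $d!$.
\end{proof}

This contains \cite[Th.~3]{DIU}. (That statement asks for at least one second derivative; if $d=0$, take the associator $(f,y,z)=-fyz''$.) We can now prove the main theorem.

\begin{theorem}\label{th:main}
Suppose that a Novikov algebra $N$ satisfies a nontrivial multilinear identity of degree $n\ge2$, and that $(n-1)!\ne0$ in $\kk$. Then
\[
(N,N,N)^R_{n-1}=0.
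\]
In particular, in characteristic zero every Novikov algebra with a nontrivial identity is right associator nilpotent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:DL}, the given identity is a nonzero element of $\CDi(n)$ of order $n-1$. By Theorem~\ref{th:bimod}, the ideal of identities of $N$ contains $a_1\cdots a_nt_1''\cdots t_{n-1}''$. By \eqref{eq:assoc}, this monomial equals
\[
(-1)^{n-1}\,(\ldots((a_1,a_2,t_1),a_3,t_2),\ldots,a_n,t_{n-1}),
\]
which proves the first assertion. In characteristic zero, linearization turns a nontrivial identity into a nontrivial multilinear one; if the latter has degree one, then $N=0$.
\end{proof}

The index $n-1$ is optimal for each $n\ge3$. Indeed, the Novikov algebra $N=A/P^{n-1}$ satisfies the nontrivial identity $a_1a_2'\cdots a_n'=0$, while $a_1\cdots a_{n-1}t_1''\cdots t_{n-2}''\notin P^{n-1}$, so that $(N,N,N)^R_{n-2}\ne0$.

In odd characteristic $p$, the hypothesis $n\le p$ is optimal as well. The algebra $\kk[x]$ with the product $u\circ v=uv'$ satisfies the identity $a_1\cdots a_pa_{p+1}^{(p)}=0$ of degree $p+1$. It is not right associator nilpotent, since $(1,1,x^2)=-2$.

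\subsection{Commutators and Lie-solvability}
We write $[x,y]=x\circ y-y\circ x$. The next two corollaries are quantitative forms of \cite[Cor.~3--6]{DIU}.

\begin{corollary}\label{cor:comm}
Under the hypotheses of Theorem~\ref{th:main}, any product of $n-1$ operators on $N$ of the types $x\mapsto(x,y,z)$ and $x\mapsto x\circ[y,z]$ is zero. In particular, if $\operatorname{char}\kk\ne2$, then $[N,N]$ is a right nilpotent ideal.
\end{corollary}

\begin{proof}
Since $[y,z]'=yz''-y''z$, formula \eqref{eq:assoc} gives the Novikov identity
\begin{equation}\label{eq:comm}
x\circ[y,z]=(x,z,y)-(x,y,z),
\end{equation}
so the first claim follows from Theorem~\ref{th:main}. The known fact that $[N,N]$ is an ideal (see \cite{TUZ}) follows from the identity $2[x,y]\circ z=[x\circ z,y]+[x,y\circ z]$, whose two sides both expand to $2(xy'-x'y)z'$.
\end{proof}

\begin{corollary}\label{cor:lie}
Under the hypotheses of Theorem~\ref{th:main}, the Lie algebra of $N$ is solvable of derived length at most $2+\lceil\log_2(n-1)\rceil$. In characteristic zero, the Novikov algebras with a nontrivial identity are exactly the Lie-solvable ones.
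\end{corollary}

\begin{proof}
Let $K\subset A$ be the span of the elements $yz''$ with $y,z\in F$. By \eqref{eq:assoc}, we have $(F,F,F)^R_m=FK^m$. The identity
\[
x(yz'')'=x(y\circ z)''-(x\circ y)z''-(x\circ z)y''
\]
shows that for $x\in F$ the derivation $c\mapsto xc'$ preserves $K$, and hence $K^m$. Thus, for $x,y\in F$ and $b,c\in K^m$,
\[
(xb)\circ(yc)=(x\circ y)\,bc+y\,b\,(xc')\in FK^{2m}.
\]
By \eqref{eq:comm}, the second derived Lie algebra of $F$ lies in $FK$, so the $(k+2)$-nd lies in $FK^{2^k}$. By Theorem~\ref{th:main}, it consists of identities of $N$ as soon as $2^k\ge n-1$.

Conversely, in characteristic zero the Lie algebra of $\kk[x]$ is perfect, because $[1,u]=u'$. Therefore each identity of Lie-solvability is nontrivial.
\end{proof}

\subsection{Specht property}
A \emph{well partial order} is one in which every subset $S$ has a finite subset $S_0$ such that each element of $S$ is greater than or equal to an element of $S_0$. Higman's lemma \cite[Th.~4.3]{Hig} states that if $Q$ is well partially ordered, then so is the set of finite sequences in $Q$, where $\alpha\trianglelefteq\beta$ means that $\alpha_i\le\beta_{\phi(i)}$ for all $i$ and some strictly increasing map $\phi$.

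\begin{theorem}[{\cite[Th.~5]{DIU}}]\label{th:specht}
Over any field, each ideal $I$ of $\Nov$ has a finite set of generators. Consequently, in characteristic zero all varieties of Novikov algebras are finitely based.
\end{theorem}

\begin{proof}
Following \cite{DIU}, compare exponents $\alpha$ of equal length first by the number $z(\alpha)$ of zero entries and then lexicographically. The largest exponent occurring in an element is its \emph{leading exponent}. Define $\trianglelefteq$ using the well partial order $Q=\{0\}\sqcup\{1<2<\cdots\}$, in which $0$ is comparable only with itself. It suffices to prove the following claim.

\smallskip
\emph{Let $f\in\Nov(n)$ have leading exponent $\alpha$, and let $a^{(\beta)}\in\Nov(m)$ with $\alpha\trianglelefteq\beta$. Then the ideal generated by $f$ contains an element with leading exponent $\beta$.}
\smallskip

Indeed, by Higman's lemma there are $f_1,\ldots,f_r\in I$ such that every leading exponent of an element of $I$ lies above that of some $f_j$ for $\trianglelefteq$. By the claim, the leading term of any nonzero element of $I$ can be cancelled by a consequence of some $f_j$. Each arity has finitely many exponents, so $f_1,\ldots,f_r$ generate $I$.

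To prove the claim, take $\phi$ as above and put $d_i=\beta_{\phi(i)}-\alpha_i\ge0$. Let $Z$ be the set of positions $j$ outside the image of $\phi$ with $\beta_j=0$; then $z(\beta)=z(\alpha)+|Z|$. The $m-n$ entries of $\beta$ outside the image of $\phi$ have sum $m-n-\sum d_i$, so $|Z|\ge\sum d_i$. Choose disjoint subsets $Z_i\subset Z$ with $|Z_i|=d_i$, and put $u_i=\prod_{j\in Z_i}a_j$. Let $w$ be the product of the $a_j^{(\beta_j)}$ over all $j$ outside the image of $\phi$ and the sets $Z_i$. The degree and the order of $w$ are both $m-n-\sum d_i$. By Proposition~\ref{prop:DL}, the monomials $u_ia_{\phi(i)}^{(d_i)}$ and the map $x\mapsto xw$ are Novikov operations, so
\[
g=f\bigl(u_1a_{\phi(1)}^{(d_1)},\ldots,u_na_{\phi(n)}^{(d_n)}\bigr)\,w
\]
is a consequence of $f$.

Consider a term of $g$ that comes from a monomial $a^{(\gamma)}$ of $f$. In it, $a_{\phi(i)}$ can be undifferentiated only if $d_i=\gamma_i=0$. The term therefore has at most $z(\gamma)+|Z|\le z(\beta)$ undifferentiated arguments. If it has exactly $z(\beta)$ of them, then $z(\gamma)=z(\alpha)$ and no derivative has fallen on any $u_i$. In that case its exponent is $\gamma_i+d_i$ at the position $\phi(i)$ and agrees with $\beta$ elsewhere. For $\gamma=\alpha$ this exponent is $\beta$, and for the other such $\gamma$ it is lexicographically smaller. Thus $\beta$ is the leading exponent of $g$.

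The last assertion of the theorem follows by linearization.
\end{proof}

\appendix

\section{The differential realization of free Novikov algebras}

We prove Proposition~\ref{prop:DL} over an arbitrary field. The operator identities below are standard, and the spanning set is a variant of the basis found in \cite{DL}.

\begin{proof}[Proof of Proposition~\ref{prop:DL}]
Let $L_a$ and $R_a$ be the left and right multiplications in $F$. By \eqref{eq:rc}, the unital algebra $C$ generated by all $R_a$ is commutative, and $L_{ca}=cL_a$ for $c\in C$. Let $\mm$ be the ideal of $C$ generated by all $R_a$, so that $\mm F=F\circ F$. Put $\partial_a(c)=L_ac-cL_a$. By \eqref{eq:ls}, we have $[L_a,L_b]=L_{[a,b]}$ and $\partial_a(R_t)b=-(a,b,t)=-(b,a,t)$. It follows that $\partial_a$ is a derivation of $C$ preserving $\mm$, and that
\[
\partial_a(R_t)=R_{a\circ t}-R_aR_t,\qquad \partial_{ca}=c\,\partial_a,\qquad [\partial_a,\partial_b]=\partial_{[a,b]},\qquad \partial_a(c)\,b=\partial_b(c)\,a .
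\]
The last formula holds for $c=R_t$ and extends to $C$ by the Leibniz rule.

On $\mm/\mm^2$, the operators $\partial_a$ vanish for $a\in F\circ F$ by the second formula, and so they commute by the third. By the first formula and induction on degree, $\mm/\mm^2$ is spanned by the elements
\[
r(Z,y)=\partial_{z_1}\cdots\partial_{z_s}(R_y),\qquad Z=(z_1,\ldots,z_s)\in X^s,\quad y\in X,\quad s\ge0.
\]
Hence $\mm^kF/\mm^{k+1}F$ is spanned by the classes of the elements
\begin{equation}\label{eq:span}
r(Z_1,y_1)\cdots r(Z_k,y_k)\,x,\qquad x\in X.
\end{equation}
Such a class is unchanged by reordering the factors, or the entries of one $Z_i$. By the fourth formula, it is then unchanged by exchanging $x$ with any entry of any $Z_i$. These exchanges generate all permutations of $x$ and the entries of the $Z_i$, so the class depends only on the monomial
\begin{equation}\label{eq:mon}
x\prod_{i=1}^k\Bigl(y_i^{(|Z_i|+1)}\prod_{z\in Z_i}z\Bigr),
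\end{equation}
where $|Z_i|$ is the length of $Z_i$.

Under $\imath$, the operator $R_a$ becomes multiplication by $\imath(a)'$, whence $\imath(\mm^kF)\subset P^k$. If $c$ becomes multiplication by $h$, then $\partial_z(c)$ becomes multiplication by $zh'$. Thus $r(Z,y)$ becomes multiplication by $z_1\cdots z_sy^{(s+1)}$ plus an element of $P^2$, and $\imath$ sends \eqref{eq:span} to \eqref{eq:mon} modulo $P^{k+1}$.

Let $W$ be the span of the monomials whose order is one less than their degree. It contains $X$ and is closed under $\circ$, so it contains $\imath(F)$. The monomials \eqref{eq:mon} are exactly the monomials of $W$ with $k$ differentiated factors, and these form a basis of $(W\cap P^k)/(W\cap P^{k+1})$. Therefore $\imath$ maps $\mm^kF/\mm^{k+1}F$ isomorphically onto this quotient for every $k\ge0$. Both filtrations consist of graded subspaces that vanish in degree $n$ for $k\ge n$, so $\imath\colon F\to W$ is an isomorphism.
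\end{proof}

\end{document}
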